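\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Elliptical Cylinders and the Hexagon Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bezdek and Kuperberg says that congruent infinite circular cylinders, in arbitrary directions, fill at most $\pi/\sqrt{12}$ of space. We prove the same sharp bound for elliptical cylinders of axis ratio at most $8/5$. The cylinders need not be congruent, their cross-sectional areas may differ by eight percent, and the result holds for cylinders $E\times\R^{n-2}$ in every dimension $n\ge3$. A periodic or stationary packing attains the bound only if all its members are parallel. The result is also stable: Fejes T\'oth's hexagon bound holds for cylinders over every convex disc close enough to one of these ellipses. This determines the packing density of $K\times\R^{n-2}$ for an open set of centrally symmetric discs $K$. The proof combines a boundary term in Euler's formula with an inequality between the X-ray transforms of two ellipses.
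\end{abstract}

\section{Introduction}
This paper determines the densest packings of space by infinite elliptical cylinders of moderate eccentricity, with no restriction on their directions. The main step is to treat parallel and non-parallel neighbours separately. Parallel neighbours form a planar packing, to which Euler's formula applies. A non-parallel neighbour forces an empty strip in that planar packing, and we show that the space wasted along the strip exceeds anything the neighbour can save.

For a convex disc $K$, let $|K|$ be its area, $\delta(K)$ the largest density of a packing of the plane by congruent copies of $K$, and $h(K)$ the least area of a convex polygon with at most six sides containing $K$. L.~Fejes T\'oth \cite{FT} proved the \emph{hexagon bound}
\[
 \delta(K)\le \frac{|K|}{h(K)},
\]
with equality when $K$ is centrally symmetric. For an ellipse the value is $\pi/\sqrt{12}$. Erecting parallel cylinders over a planar packing gives $\delta(K\times\R)\ge\delta(K)$, and the basic question on cylinder packings is whether tilting can do better. A.~Bezdek and W.~Kuperberg \cite{BK90} showed in 1990 that it cannot when $K$ is a circle. Kusner \cite{Ku16} extended their theorem to the product of a circle with $\R^{n-2}$.

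For ellipses there are reasons to doubt the corresponding statement. Some elliptical cylinders of finite height pack more densely than their bases, and some ellipsoids pack more densely than balls \cite{BK91}. The latter happens even for ellipsoids arbitrarily close to a ball \cite{DSCT}; see \cite{BK10} for a survey. To our knowledge, the packing density of the infinite cylinder has not been determined for any non-circular ellipse. We prove that
\begin{equation}\label{eq:main}
 \delta(E\times\R^{n-2})=\frac{\pi}{\sqrt{12}},\qquad n\ge3,
\end{equation}
for every ellipse $E$ of axis ratio at most $8/5$. We do not settle the question for more elongated ellipses. The argument goes beyond earlier work in three respects.

\begin{itemize}
\item \textit{It gives a sharp bound without rotational symmetry.}
The proofs in \cite{BK90,Ku16} show that every perpendicular slice of every Dirichlet cell has area at least $\sqrt{12}$. They rely on the fact that a circular cylinder is a union of unit balls. Applied to the circle inscribed in an ellipse of axis ratio $\tau$, they give the bound $\tau\pi/\sqrt{12}$, which exceeds $1$ once $\tau\ge1.103$. The Blichfeldt-type method of G.~Fejes T\'oth and W.~Kuperberg \cite{FTK} covers general convex bodies, but gives $0.9415\ldots$ even for circular cylinders \cite{Ku16}. We make no claim about individual slices. We integrate over the whole region where two skew cylinders come close, and the integrals depend only on one X-ray of each base.

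\item \textit{It is stable under changes of size and shape.}
The inequality we prove for skew neighbours holds with a margin that is independent of the angle between them. As a result, the cross-sections may vary from one cylinder to another (Theorem~\ref{thm:ellipse}), and they may be replaced by nearby convex discs, smooth or not (Theorem~\ref{thm:near}).

\item \textit{It shows that optimal periodic packings are parallel.}
Packings of pairwise non-parallel circular cylinders can have positive density \cite{KK}, and even upper density $\pi/\sqrt{12}$ \cite{El}. Optimality alone therefore does not force the cylinders to be parallel. We show that it does so for periodic packings, and more generally for stationary random packings.
\end{itemize}

Section~\ref{sec:prelim} collects facts about pairs of cylinders, X-rays and circumscribed polygons. Section~\ref{sec:frame} states the inequalities for parallel and skew neighbours, and the density bound that follows from them. Section~\ref{sec:bases} applies this bound to ellipses and to nearby discs. Section~\ref{sec:concl} discusses the restriction on the axis ratio. Proofs are given in the appendix.

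\section{Preliminaries}\label{sec:prelim}
We fix $n\ge3$ and use the following conventions.
\begin{itemize}
\item $B_R$ is the closed ball of radius $R$ about the origin of $\R^n$.
\item A \emph{convex disc} is a compact convex planar set with interior points. Two sets \emph{overlap} if their interiors meet.
\item A \emph{cylinder} is a set $C=K+V$, where $V\subset\R^n$ is a linear subspace of dimension $n-2$ and the \emph{base} $K$ is a convex disc in $V^\perp$. Two cylinders are \emph{parallel} if they have the same $V$, and \emph{skew} otherwise.
\item A \emph{packing} $\cP$ is a family of pairwise non-overlapping cylinders. Its upper density is
\[
 d^+(\cP)=\limsup_{R\to\infty}\ \sup_{y\in\R^n}\frac{\vol\big((y+B_R)\cap\bigcup\cP\big)}{\vol B_R}.
\]
\item $\delta(K\times\R^{n-2})$ is the supremum of $d^+$ over packings whose bases are congruent to $K$.
\item For an ellipse $E$, we write $S(E)=|E|/\pi$. We write $E^+$ for the dilate of $E$ about its centre by the factor $r=37/32$, which is slightly larger than $2/\sqrt3$.
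\item For a set $\Theta$ of unit vectors in a plane, $|\Theta|$ is its angular measure.
\end{itemize}

\subsection{Pairs of Cylinders}
Two skew members of a packing always form a three-dimensional configuration, multiplied by a common factor. This reduction is due to Kusner \cite{Ku16}.

\begin{proposition}\label{prop:pair}
Let $C=K+V$ and $C'=K'+V'$ be non-overlapping skew cylinders.
\begin{enumerate}
\item There is a unit vector $u$ with $V+V'=u^\perp$, and $W=V\cap V'$ has dimension $n-3$.
\item The orthogonal projection of $\inte C'$ to $V^\perp$ is the open strip
\[
 \{x\in V^\perp:\ u\cdot x\in\inte(u\cdot K')\}.
\]
This strip misses the base of every cylinder that is parallel to $C$ and does not overlap $C'$.
\end{enumerate}
\end{proposition}

In the three-dimensional space $W^\perp$, the two cylinders become $K+\R e$ and $K'+\R e'$, with unit vectors $e,e'$ perpendicular to $u$. We denote the angle between $e$ and $e'$ by $\varphi\in(0,\pi)$.

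\subsection{The X-ray Transform}
For a bounded convex set $A$ in $V^\perp$ or $V'^\perp$, let $\cX A(s)$ be the length of the chord $A\cap\{u\cdot x=s\}$. The following form of Fubini's theorem reduces the interaction of two skew cylinders to these X-rays.

\begin{proposition}\label{prop:xray}
Let $m$ be a finite measure on $V^\perp$, and let $m\otimes\mathrm{d}t$ be its product with length measure on $\R e$. For every bounded convex set $A\subset V'^\perp$,
\[
 (m\otimes\mathrm{d}t)(A+\R e')=\frac1{\sin\varphi}\int \cX A(u\cdot x)\rd m(x).
\]
\end{proposition}

The angle enters only through the factor $1/\sin\varphi$, which cancels whenever two such quantities are compared. If an ellipse $E$ has width $2p$ in the direction $u$, its chord at distance $t$ from either end of its projection has length
\begin{equation}\label{eq:chord}
 \frac{2S(E)}{p^2}\sqrt{t(2p-t)},\qquad 0\le t\le2p .
\end{equation}

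\subsection{Circumscribed Polygons}
The classical proof of the hexagon bound uses Dowker's theorem \cite{Do}: the least area of a circumscribed $k$-gon is convex in $k$, and so lies above a line through its value at $k=6$. We need a version of this for truncated polygons.

\begin{lemma}\label{lem:dowker}
Let $D$ be the unit disc and let $Q$ be an intersection of $k\ge0$ closed half-planes containing $D$. Then
\[
 |rD\cap Q|\ \ge\
 \begin{cases}
  \sqrt{12}+\frac3{25}(6-k), & k\le6,\\[2pt]
  \sqrt{12}-\frac1{10}(k-6), & k\ge6.
 \end{cases}
\]
Moreover, there is an absolute constant $\varepsilon_1>0$ such that $|rD\cap Q|\ge\sqrt{12}+\varepsilon_1$ whenever $k=6$ and $Q\not\subset rD$.
\end{lemma}

\section{Calibration Framework}\label{sec:frame}
The planar argument charges a fixed price for each side of a cell. We keep that price and use it to pay for skew neighbours as well. The proofs for this section are in Appendix~\ref{app:frame}.

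\subsection{Setup}
Call an ellipse \emph{admissible} if both of its semi-axes lie in $[1,8/5]$. An admissible ellipse $E$ has the following elementary properties.
\begin{itemize}
\item It contains the concentric unit disc, and its half-width in every direction lies in $[1,8/5]$.
\item Every point of $E^+$ is within distance $1/4$ of $E$, and within distance $2$ of its centre.
\item Its radii of curvature are at least $5/8$. By Blaschke's rolling theorem, $E$ is therefore a union of discs of radius $5/8$, and one of these passes through each boundary point.
\end{itemize}

\begin{definition}\label{def:cal}
Let $c,\Delta>0$. A convex disc $K$ is \emph{$(c,\Delta)$-calibrated} by an admissible ellipse $E$ if $E\subset K\subset E^+$, $S(E)\le9c$, and
\begin{equation}\label{eq:cal}
 |E^+\cap Q|\ \ge\ \frac{|K|}{\Delta}-c(k-6)
\end{equation}
for every $k\ge0$ and every intersection $Q$ of $k$ closed half-planes containing $K$.
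\end{definition}

In the rest of this section $c$ and $\Delta$ are fixed. Every base $K_i$ is $(c,\Delta)$-calibrated by a chosen ellipse $E_i$ with centre $z_i$.

\subsection{Parallel Cylinders}
Consider finitely many non-overlapping bases $K_1,\dots,K_N$ in one plane. A \emph{free strip} is an open strip of width at least $2$ that misses every $E_i$. We measure the exposure of $E_i$ to such strips by the set
\[
 \Theta_i=\big\{\omega:\ |\omega|=1,\ z_i+3\omega\text{ lies in a free strip at distance at most }\tfrac12\text{ from }E_i\big\}.
\]

\begin{theorem}[Planar Inequality]\label{thm:planar}
In this setting,
\[
 \Big|\bigcup_{i=1}^N E_i^+\Big|\ \ge\ \frac1\Delta\sum_{i=1}^N|K_i|+\frac{2c}{\pi}\sum_{i=1}^N|\Theta_i| .
\]
\end{theorem}

Without the last sum, this is Fejes T\'oth's argument. The additional term comes from the outer face in Euler's formula, a device familiar from Harborth's count of contacts in circle packings \cite{Ha}.

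\subsection{Skew Cylinders}
For a cylinder $C_i=K_i+V_i$, put $Z_i=E_i+V_i$ and $Z_i^+=E_i^++V_i$. Let $\sigma_i$ be the product of two measures: angular measure, of total mass $2\pi$, on the circle of radius $3$ about $z_i$ in $V_i^\perp$, and Lebesgue measure on $V_i$.

We say that two members $C_i,C_j$ of a packing \emph{interact} if they are skew and $Z_i^+\cap Z_j^+\neq\emptyset$. For such a pair, define the measures
\[
 \nu_{ij}=\vol|_{Z_i^+\cap Z_j^+},\qquad
 \mu_{ij}=\frac{2c}{\pi}\Big(\sigma_i|_{\inte Z_j}+\sigma_j|_{\inte Z_i}\Big).
\]
The first is the volume counted twice when Theorem~\ref{thm:planar} is applied to each direction separately. The second is the contribution of the pair to the last sum in that theorem. Both are products of a finite measure on $W^\perp$ with Lebesgue measure on $W=V_i\cap V_j$. We write $\|\nu_{ij}\|$ and $\|\mu_{ij}\|$ for the masses of the finite factors.

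\begin{theorem}[X-ray Inequality]\label{thm:skew}
If $C_i$ and $C_j$ interact, then the projection of $\inte Z_j$ to $V_i^\perp$ is a strip of width at least $2$ at distance at most $1/2$ from $E_i$. Furthermore, $\|\mu_{ij}\|>0$ and
\[
 \|\nu_{ij}\|\le0.99\,\|\mu_{ij}\| .
\]
\end{theorem}

\subsection{Density}
When $\varphi$ is small, the measures $\nu_{ij}$ and $\mu_{ij}$ extend over a length of order $1/\varphi$. A large window may cut through this region, so Theorem~\ref{thm:skew} cannot simply be summed over the window. We therefore pass to translation-invariant measures on the space of packings, as Bowen and Radin \cite{BR} do in hyperbolic space.

A random packing is \emph{stationary} if its law is invariant under translations. Its \emph{density} is the expected covered volume of a unit cube. The ellipses $E_i$ are regarded as part of the packing. A periodic packing becomes stationary after a uniform random translation.

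\begin{theorem}\label{thm:density}
Every packing of $\R^n$ by cylinders with $(c,\Delta)$-calibrated bases has upper density at most $\Delta$. If a stationary packing of this kind has density $\Delta$, then almost surely all its cylinders are parallel.
\end{theorem}

\section{Elliptical Bases}\label{sec:bases}
\subsection{Ellipses}
By Lemma~\ref{lem:dowker}, an admissible ellipse calibrates itself for a whole interval of prices $c$. One price therefore serves ellipses of slightly different areas.

\begin{theorem}[Elliptical Cylinders]\label{thm:ellipse}
Let $n\ge3$ and $S>0$. Consider a packing of $\R^n$ by cylinders, in arbitrary directions, whose bases are ellipses with semi-axes in $[1,8/5]$ and areas in $[\pi S,\,1.08\,\pi S]$.
\begin{enumerate}
\item The upper density of the packing is at most $\pi/\sqrt{12}$.
\item If the packing is periodic or stationary and has density $\pi/\sqrt{12}$, then its cylinders are (almost surely) all parallel.
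\end{enumerate}
In particular, \eqref{eq:main} holds for every ellipse of axis ratio at most $8/5$.
\end{theorem}

\begin{remark}
After rescaling, the theorem covers any mixture of ellipses of equal area and axis ratio at most $8/5$. It also covers circular cylinders whose radii differ by a factor of at most $\sqrt{1.08}$. The theorems of \cite{BK90,Ku16} are the case of equal circles, and they are not used in the proof.
\end{remark}

\subsection{Stability}
For a suitable price, the only polygons that give equality in \eqref{eq:cal} for an ellipse are its smallest circumscribed hexagons. These lie in the interior of $E^+$, so the calibration survives a small change of shape.

\begin{theorem}[Hexagon Bound]\label{thm:near}
There is an absolute constant $\varepsilon>0$ with the following property. Let $E$ be an ellipse of axis ratio at most $8/5$ centred at the origin, and let $K$ be a convex disc with $E\subset K\subset(1+\varepsilon)E$. Then, for every $n\ge3$,
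\[
 \delta(K\times\R^{n-2})\le\frac{|K|}{h(K)} .
\]
If $K$ is centrally symmetric, then $\delta(K\times\R^{n-2})=\delta(K)=|K|/h(K)$.
\end{theorem}

\section{Concluding Remarks}\label{sec:concl}
We have no reason to think that \eqref{eq:main} fails beyond the ratio $8/5$. That ratio is, however, close to the limit of our planar argument. Take four ellipses with semi-axes $a>b$, centred on the four coordinate half-axes at distance $\sqrt{a^2+b^2}$ from the origin, with their major axes pointing at the origin. They do not overlap. If $a/b>\sqrt3$, their dilates by $2/\sqrt3$ all contain the origin, and the drawing used in the proof of Theorem~\ref{thm:planar} acquires a crossing.

The equality $\delta(K\times\R)=\delta(K)$ for all ellipses, and for all centrally symmetric discs, is thus left open. So is the case of cylinders of finite length, for which Kusner \cite{Ku14} obtained asymptotically sharp bounds when the base is a circle.

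\appendix
\section{Proofs of theorems}
\subsection{Proofs in Section~\ref{sec:prelim}}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
If $V+V'=\R^n$, then every translate of $V$ meets every translate of $V'$, and the cylinders overlap. Since $V\ne V'$, the sum is therefore a hyperplane $u^\perp$, and $\dim W=2(n-2)-(n-1)=n-3$.

Next, $\inte C'+V=\inte K'+u^\perp$, where $\inte K'$ is taken in $V'^\perp$. This identifies the projection. If the open strip meets a convex disc $K''\subset V^\perp$, it meets the interior of $K''$, and then $K''+V$ overlaps $C'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:xray}]
Fix $x\in V^\perp$. As $t$ varies, the projection of $x+te$ to $V'^\perp$ runs along the line $\{x':u\cdot x'=u\cdot x\}$ with speed $\sin\varphi$. Hence $\{t:x+te\in A+\R e'\}$ has length $\cX A(u\cdot x)/\sin\varphi$. Integrate with respect to $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dowker}]
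Put $r_0=2/\sqrt3<r$. For $\rho>1$ and $0\le\alpha\le\pi$, let
\[
 f_\rho(\alpha)=\frac12\int_0^\alpha\max(\cos t,1/\rho)^{-2}\rd t .
\]
This function is convex, and it is strictly convex on $[0,\arccos(1/\rho)]$.

Let $k\ge1$. Translate the half-planes until their boundaries touch $D$, and call the resulting intersection $Q'\subset Q$. Let $2\alpha_1,\dots,2\alpha_k$ be the angles between consecutive outer normals, so that $\sum\alpha_i=\pi$. Polar coordinates and Jensen's inequality give
\begin{equation}\label{eq:jensen}
 |rD\cap Q|\ \ge\ |rD\cap Q'|=2\sum_{i=1}^kf_r(\alpha_i)\ \ge\ 2kf_r(\pi/k)\ \ge\ 2kf_{r_0}(\pi/k)=:A(k).
\end{equation}
For $k=0$, the bound $|rD\cap Q|\ge A(0):=4\pi/3$ is clear. Direct evaluation gives
\[
 A(k)=\sqrt{12}+\Big(\frac{2\pi}9-\frac1{\sqrt3}\Big)(6-k)\quad(k\le6),
 \qquad A(k)=k\tan\frac\pi k\quad(k\ge6).
\]
The coefficient in the first formula is $0.1207\ldots>3/25$. The second sequence is convex, and $A(6)-A(7)=0.0930\ldots<1/10$. This proves the first assertion.

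Now let $k=6$ and suppose that $|rD\cap Q|=\sqrt{12}$. Since $f_r$ is strictly convex near $\pi/6$, equality in \eqref{eq:jensen} forces $Q'$ to be a regular hexagon. Its circumradius is $r_0<r$, so moving any side outward increases the area inside $rD$. Thus $Q=Q'$, and $Q$ misses the circle of radius $r$.

Without changing $rD\cap Q$, we may assume that the six boundary lines are at distances in $[1,r]$ from the origin. The configurations for which $Q$ meets the circle of radius $r$ then form a compact set. On this set $|rD\cap Q|$ is continuous and greater than $\sqrt{12}$. This gives $\varepsilon_1$.
\end{proof}

\subsection{Proofs in Section~\ref{sec:frame}}\label{app:frame}
For the planar inequality we first show that short connections between admissible ellipses cannot cross. Let $E_1,\dots,E_N$ be non-overlapping admissible ellipses. Let $Y$ be either an ellipse $E_j$ with $j\ne i$, or a closed half-plane that overlaps none of the ellipses. If $\dist(E_i,Y)\le1/2$, we call the shortest segment from $E_i$ to $Y$ a \emph{bridge}, with \emph{ends} $E_i$ and $Y$. It is unique, it may be a single point, and it lies on an outer normal ray of $E_i$.

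\begin{lemma}\label{lem:bridge}
A bridge has distance greater than $1/4$ from every ellipse $E_l$ that is not one of its ends. A bridge between two ellipses is disjoint from every bridge with a different pair of ends.
\end{lemma}

\begin{proof}
Take the discs of radius $5/8$ in $E_i$ and $Y$ that pass through the endpoints of the bridge. Their centres $o,o'$ satisfy $|o-o'|\le7/4$, and the bridge lies on the segment $[o,o']$. Let $o''$ be the centre of any disc of radius $5/8$ in $E_l$. Then $|o''-o|\ge5/4$ and $|o''-o'|\ge5/4$. For $w=(1-t)o+to'$ with $0\le t\le1$, it follows that
\[
 |w-o''|^2=(1-t)|o-o''|^2+t|o'-o''|^2-t(1-t)|o-o'|^2\ \ge\ \frac{25}{16}-\frac{49}{64}\ >\ \Big(\frac78\Big)^2 .
\]
Since $E_l$ is a union of such discs, $\dist(w,E_l)>7/8-5/8=1/4$.

Now suppose that the bridge between $E_i$ and $E_j$ meets a second bridge. A common point is within $1/4$ of $E_i$ or $E_j$, say of $E_i$. By the first assertion, $E_i$ is an end of the second bridge. Call its other end $Y\ne E_j$. Distinct outer normal rays of an ellipse are disjoint, so both bridges are initial segments of the same ray. The far endpoint of the shorter one therefore lies on the longer one.

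If $Y$ is an ellipse, this contradicts the first assertion. The same is true if $Y$ is a half-plane and the bridge to $Y$ is at least as long as the bridge to $E_j$. In the remaining case $E_j$ meets the interior of the half-plane $Y$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $G$ be the graph in which $i$ and $j$ are adjacent when $\dist(E_i,E_j)\le1/2$. If $i$ and $j$ are not adjacent, then $E_i^+\cap E_j^+=\emptyset$. Passing to a subfamily can only enlarge the sets $\Theta_i$. We may therefore assume that $G$ is connected. Let $m$ be its number of edges.

For each edge $ij$, choose a line separating $K_i$ from $K_j$. Let $Q_i$ be the intersection of the resulting half-planes that contain $K_i$. The sets $E_i^+\cap Q_i$ do not overlap, so \eqref{eq:cal} gives
\[
 \Big|\bigcup_iE_i^+\Big|\ \ge\ \frac1\Delta\sum_i|K_i|+2c(3N-m).
\]
It remains to prove that
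\begin{equation}\label{eq:euler}
 \sum_i|\Theta_i|\le\pi(3N-m).
\end{equation}
This is clear for $N=1$, so let $N\ge2$.

\smallskip
\emph{Step 1: Euler's formula.}
Draw the edge $ij$ by going straight from $z_i$ to the bridge between $E_i$ and $E_j$, along the bridge, and straight on to $z_j$. By Lemma~\ref{lem:bridge}, this is a plane drawing of $G$. Let $F=2-N+m$ be its number of faces. Let $n_0$ be the length of the boundary walk of the outer face, which is also the number of corners of that face. Since $G$ is simple and connected, $2m\ge3(F-1)+n_0$. Hence
\begin{equation}\label{eq:outer}
 3N-m\ge n_0+3 .
\end{equation}

\emph{Step 2: exposed sectors.}
The directions from $z_i$ to all the other centres divide the unit circle into open arcs, which we call the \emph{sectors} at $i$.

Consider a free strip at distance $g\le1/2$ from $E_i$. Since $G$ is connected and the strip has width at least $2$, all the ellipses lie on one side of it. Let $H$ be the closed half-plane that contains the strip and is bounded by the edge of the strip on that side. Then $\inte H$ misses every ellipse. Let $\omega_0$ be the inner unit normal of $H$, and let $p$ be the half-width of $E_i$ in this direction. The set
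\[
 A=\{\omega:\ |\omega|=1,\ z_i+3\omega\in\inte H\}=\{\omega:\ |\omega|=1,\ \omega\cdot\omega_0>(p+g)/3\}
\]
is an open arc about $\omega_0$ of length less than $\pi$.

This arc lies in a single sector. Indeed, suppose that $z_j=z_i+t\omega$ with $j\neq i$, $|\omega|=1$ and $t>0$. Then $t\ge2$ and $z_j+\omega\in E_j$. The point $z_i+3\omega$ lies between $z_i$ and $z_j+\omega$, so it is not in $\inte H$.

Call a sector \emph{exposed} if it contains such an arc $A$, and let $s$ be the total number of exposed sectors at all vertices. Each $\Theta_i$ is contained in the union of the exposed sectors at $i$. A sector longer than $\pi$ occurs only at a vertex of the convex hull of the centres, and it exceeds $\pi$ by the angle of the normal cone at that vertex. These angles add up to $2\pi$. Therefore
\begin{equation}\label{eq:sectors}
 \sum_i|\Theta_i|\le\pi s+2\pi .
\end{equation}

\emph{Step 3: $s\le n_0$.}
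For each exposed sector at $i$, choose $H$ and $A$ as above. Let $x\in E_i$ be the initial point of the bridge to $H$. Let $\gamma$ be the path formed by the segment $[z_i,x]$ and the ray $x+[0,\infty)\,\omega_0$. The drawing lies in the convex hull of the ellipses, so it misses $\inte H$. Together with Lemma~\ref{lem:bridge}, this shows that $\gamma$ meets the drawing only at $z_i$. Being unbounded, $\gamma$ leaves $z_i$ through a corner of the outer face.

The direction of $x-z_i$ belongs to $A$, because $p\ge1$ implies
\[
 \frac{(x-z_i)\cdot\omega_0}{|x-z_i|}\ \ge\ \frac{5p}8\ >\ \frac{p+1/2}{3}.
\]
Thus $\gamma\setminus\{z_i\}$ lies in the open convex cone over $A$ with apex $z_i$, and hence in the cone over the given sector.

Let $\gamma,\gamma'$ come from two different exposed sectors at $i$. Their union is a simple curve, unbounded at both ends, so it divides the plane into two parts. There are centres $z_j,z_l$ whose directions from $z_i$ separate the two sectors. The rays from $z_i$ through these centres leave $\gamma\cup\gamma'$ on opposite sides and never meet it again. So $z_j$ and $z_l$ lie in different parts. Since $G$ is connected and meets the curve only at $z_i$, there are edges at $z_i$ on both sides of the curve. Hence $\gamma$ and $\gamma'$ leave through different corners.

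This proves $s\le n_0$. Now \eqref{eq:euler} follows from \eqref{eq:outer} and \eqref{eq:sectors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Apply Proposition~\ref{prop:pair} to $Z_i$ and $Z_j$, and orient $u$ so that $u\cdot(z_j-z_i)>0$. Let $p,q\in[1,8/5]$ be the half-widths of $E_i,E_j$ in the direction $u$. Write
\[
 S_i=S(E_i),\qquad S_j=S(E_j),\qquad \eta=r-1=\tfrac5{32},\qquad g=u\cdot(z_j-z_i)-p-q\ge0 .
\]
The projection of $\inte Z_j$ is a strip of width $2q$ at distance $g$ from $E_i$. Since $Z_i^+$ meets $Z_j^+$, we have $g\le\eta(p+q)\le1/2$. This is the first assertion.

\smallskip
\emph{Upper bound for $\nu_{ij}$.}
The intervals $u\cdot E_i^+$ and $u\cdot E_j^+$ share a segment of length
\[
 \ell=\eta(p+q)-g\ \le\ \eta(p+q)(1-2g).
\]
By \eqref{eq:chord} applied to $E_i^+$, the chord of $E_i^+$ at distance $t$ from the end of its projection has length at most $2S_ip^{-3/2}\sqrt{2rt}$. The analogous bound holds for $E_j^+$. Proposition~\ref{prop:xray}, with $m$ the area measure on $E_i^+$, gives
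\[
 \|\nu_{ij}\|\sin\varphi\ \le\ \frac{8rS_iS_j}{(pq)^{3/2}}\int_0^\ell\sqrt{t(\ell-t)}\rd t\ =\ \frac{\pi r\ell^2S_iS_j}{(pq)^{3/2}} .
\]
We have $(p+q)^2\le\frac{169}{40}\,pq$ and $\frac{169}{40}\pi r\eta^2=0.3746\ldots<\frac38$. Also $(1-2g)^2\le1-g$. Therefore
\begin{equation}\label{eq:nu}
 \|\nu_{ij}\|\sin\varphi\ \le\ \frac38\,(1-g)\frac{S_iS_j}{\sqrt{pq}} .
\end{equation}

\emph{Lower bound for $\mu_{ij}$.}
Parametrize the circle of radius $3$ about $z_i$ by the angle $\theta$ from $u$. Put
\[
 t=3\cos\theta-p-g,\qquad T=3-p-g ,
\]
so that $0<T\le2\le2q$. The circle lies in the strip where $0<t\le T$, apart from at most one point. Each value $t\in(0,T)$ is taken twice, and
\[
 \Big|\frac{\mathrm{d}t}{\mathrm{d}\theta}\Big|=\sqrt{(T-t)(3+3\cos\theta)}\le\sqrt{6(T-t)} .
\]
By Proposition~\ref{prop:xray} and \eqref{eq:chord}, the mass $M_i$ of $\sigma_i|_{\inte Z_j}$ in $W^\perp$ satisfies
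\[
 M_i\sin\varphi\ \ge\ \frac{4S_j}{\sqrt6\,q^2}\,I,\qquad
 I=\int_0^T\sqrt{\frac{t(2q-t)}{T-t}}\rd t=\int_0^T\sqrt{\frac{(2q-T)\,t}{T-t}+t}\ \rd t .
\]
The last integrand is the length of the vector $\big(\sqrt{(2q-T)t/(T-t)},\ \sqrt t\big)$. The integral of this vector is $\big(\frac\pi2T\sqrt{2q-T},\ \frac23T^{3/2}\big)$. By the triangle inequality,
\[
 \frac{I^2}{T^2}\ \ge\ \frac{\pi^2}4(2q-T)+\frac49T\ \ge\ \frac{\pi^2}2(q-1)+\frac89\ \ge\ \frac89q^3 .
\]
The second step uses $T\le2$. The third uses $\frac89(q^2+q+1)<4.6<\pi^2/2$ on $[1,8/5]$.

Next, $T\ge(3-p)(1-g)$, and $(3-p)\sqrt p$ is decreasing on $[1,8/5]$. Hence
\[
 M_i\sin\varphi\ \ge\ \frac{8}{3\sqrt3}\,\frac{S_jT}{\sqrt q}
 \ \ge\ \frac{8}{3\sqrt3}\cdot\frac75\sqrt{\frac85}\,(1-g)\frac{S_j}{\sqrt{pq}}
 \ \ge\ 2.7\,(1-g)\frac{S_j}{\sqrt{pq}} .
\]
The same bound holds with $i$ and $j$ exchanged. Since $c\ge S_i/9$ and $c\ge S_j/9$, we obtain
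\begin{equation}\label{eq:mu}
 \|\mu_{ij}\|\sin\varphi=\frac{2c}\pi(M_i+M_j)\sin\varphi\ \ge\ \frac{6}{5\pi}\,(1-g)\frac{S_iS_j}{\sqrt{pq}}\ >\ 0 .
\end{equation}
The ratio of the constants in \eqref{eq:nu} and \eqref{eq:mu} is $5\pi/16<0.99$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
For a packing $\cP=\{C_i\}$, put $U=\bigcup_iZ_i^+$. Let $\nu=\sum\nu_{ij}$ and $\mu=\sum\mu_{ij}$, where the sums run over unordered interacting pairs. Each $C_i$ contains the unit ball about every point of $z_i+V_i$. So the number of cylinders meeting a ball is bounded in terms of its radius and $n$. In particular, $\nu$ and $\mu$ are bounded on unit cubes, uniformly in $\cP$.

\smallskip
\emph{Step 1: a finite window.}
Fix $R>3$ and let $F_i=\{v\in V_i:|z_i+v|\le R\}$. For each subspace $V$ that occurs in the packing, put
\[
 U_V=\bigcup_{i:\,V_i=V}(E_i^++F_i)\ \subset\ U\cap B_{R+2}.
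\]
For each $v\in V$, apply Theorem~\ref{thm:planar} to the finite family of bases $K_i$ with $V_i=V$ and $v\in F_i$. Suppose that $C_j$ interacts with one of these $C_i$. By Proposition~\ref{prop:pair} and Theorem~\ref{thm:skew}, $\inte Z_j$ projects to a free strip at distance at most $1/2$ from $E_i$. The sets $\inte Z_j$ are disjoint, so
\[
 |\Theta_i|\ \ge\ \sum_{j}\big|\{\omega\in V^\perp:\ |\omega|=1,\ z_i+3\omega+v\in\inte Z_j\}\big|,
\]
where the sum is over the cylinders that interact with $C_i$.

Integrate over $v$ and sum over $V$. The set $K_i+F_i$ contains $C_i\cap B_{R-2}$. Likewise, every point of the support of $\sigma_i$ in $B_{R-3}$ has its $V_i$-component in $F_i$. Therefore
\[
 \sum_V\vol U_V\ \ge\ \frac1\Delta\vol\Big(B_{R-2}\cap\bigcup\cP\Big)+\mu(B_{R-3}).
\]
On the other hand, $\sum_V\vol U_V$ is at most the volume of $\bigcup_VU_V$ plus the volumes of all pairwise intersections. The latter add up to at most $\nu(B_{R+2})$. Thus
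\begin{equation}\label{eq:window}
 \vol(U\cap B_{R+2})+\nu(B_{R+2})\ \ge\ \frac1\Delta\vol\Big(B_{R-2}\cap\bigcup\cP\Big)+\mu(B_{R-3}).
\end{equation}

\emph{Step 2: stationary packings.}
Let $\cP$ be stationary with density $d$. The expectations of $\vol|_U$, $\nu$ and $\mu$ are locally finite and translation invariant. They are therefore multiples $d_U$, $\bar\nu$ and $\bar\mu$ of Lebesgue measure. Take expectations in \eqref{eq:window}, divide by $\vol B_R$, and let $R\to\infty$. This gives
\[
 d_U+\bar\nu\ \ge\ d/\Delta+\bar\mu .
\]

For $\beta>0$, let $\nu^\beta$ be the part of $\nu$ that comes from pairs with $\sin\varphi\ge\beta$. For such a pair, the supports of $\nu_{ij}$ and $\mu_{ij}$ in a slice $w+W^\perp$ lie within distance $3$ of two lines at angle $\varphi$. Their union therefore has diameter at most a constant $L=L(\beta)$. If it meets $B_R$, it is contained in $B_{R+L}$. Applying Theorem~\ref{thm:skew} slice by slice and summing over pairs, we get
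\[
 \nu^\beta(B_R)\le0.99\,\mu(B_{R+L}).
\]
Take expectations, divide by $\vol B_R$, and let $R\to\infty$. Then let $\beta\downarrow0$. By monotone convergence, $\bar\nu\le0.99\,\bar\mu$. Consequently
\begin{equation}\label{eq:final}
 d/\Delta+0.01\,\bar\mu\ \le\ d_U\ \le\ 1 ,
\end{equation}
and $d\le\Delta$.

Suppose that $d=\Delta$. Then \eqref{eq:final} gives $\bar\mu=0$ and $d_U=1$. Since $\|\mu_{ij}\|>0$, the first equality shows that almost surely no two cylinders interact. Since $U$ is closed, the second shows that almost surely $U=\R^n$. The sets $\bigcup_{i:V_i=V}Z_i^+$ then form a locally finite partition of $\R^n$ into closed sets. By connectedness, only one $V$ occurs.

\smallskip
\emph{Step 3: arbitrary packings.}
Consider the space of triples $(V,E,K)$ in which $K\subset V^\perp$ is $(c,\Delta)$-calibrated by $E$. Give it the topology of convergence of $V$ and Hausdorff convergence of $E$ and $K$. Calibration is preserved under limits, because half-planes containing the limit of $K$ contain the approximating discs after arbitrarily small translations. By Blaschke's selection theorem, the triples whose centre $z$ satisfies $|z|\le R$ form a compact set. A packing has at most $(R+1)^n$ members in this set.

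Identify each packing with its counting measure on this space, and use the vague topology. Overlapping is an open condition, so the packings form a compact metrizable space. Translations act continuously on it, and the function
\[
 \Phi(\cP)=\sum_i\vol(C_i\cap[0,1]^n)
\]
is continuous.

Given $\cP$, choose balls $y_m+B_{R_m}$ with $R_m\to\infty$ in which the covered fraction tends to $d^+(\cP)$. Let $P_m$ be the law of $\cP-y$, with $y$ uniform in the $m$th ball. A subsequence of $(P_m)$ converges weakly. A fixed translation changes $P_m$ by $O(1/R_m)$ in total variation, so the limit is stationary. Its density is $\lim\int\Phi\rd P_m=d^+(\cP)$. Step 2 now gives $d^+(\cP)\le\Delta$.
\end{proof}

\subsection{Proofs in Section~\ref{sec:bases}}

\begin{proof}[Proof of Theorem~\ref{thm:ellipse}]
Put $c=3S/25$. Every base $E$ satisfies
\[
 \frac19\le\frac{c}{S(E)}\le\frac3{25}.
\]
Map $E$ affinely onto the unit disc and apply Lemma~\ref{lem:dowker}. For every intersection $Q$ of $k$ half-planes containing $E$, we get
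\[
 |E^+\cap Q|\ge\sqrt{12}\,S(E)-c(k-6).
\]
So $E$ is $(c,\pi/\sqrt{12})$-calibrated by itself, and both assertions follow from Theorem~\ref{thm:density}.

For \eqref{eq:main}, rescale $E$ so that its minor semi-axis is $1$. The upper bound is attained by parallel cylinders over an affine image of the hexagonal circle packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Choose $\varepsilon\in(0,r-1)$ so small that
\[
 (1+\varepsilon)^2\sqrt{12}\ \le\ \sqrt{12}+\min\big(\varepsilon_1,\tfrac2{225}\big).
\]
Rescale so that $E$ is admissible. Put $c=S(E)/9$ and $\Delta=|K|/h(K)$. We check \eqref{eq:cal}. After an affine map taking $E$ to the unit disc $D$, it reads
\[
 |rD\cap Q|+\tfrac19(k-6)\ \ge\ h(K).
\]
Note that $h(K)\le(1+\varepsilon)^2\sqrt{12}$. There are three cases.
\begin{itemize}
\item If $k\ne6$, Lemma~\ref{lem:dowker} bounds the left side from below by
\[
 \sqrt{12}+\min\big(\tfrac3{25}-\tfrac19,\ \tfrac19-\tfrac1{10}\big)=\sqrt{12}+\tfrac2{225}\ \ge\ h(K).
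\]
\item If $k=6$ and $Q\not\subset rD$, the left side is at least $\sqrt{12}+\varepsilon_1\ge h(K)$.
\item If $k=6$ and $Q\subset rD$, then $Q$ is a polygon with at most six sides containing $K$. The left side is $|Q|\ge h(K)$.
\end{itemize}
Thus $K$ and its congruent copies are $(c,\Delta)$-calibrated, and Theorem~\ref{thm:density} gives the upper bound.

If $K$ is centrally symmetric, then $\delta(K)=|K|/h(K)$ by \cite{FT}. Parallel cylinders over a densest planar packing then attain the bound.
\end{proof}

\end{document}
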